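# Dynamical Determination of the Density of Susceptibles in a Small World Network

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask whether the density $p$ of susceptibles can be recovered from the case counts of a single epidemic on a small world network. The number of short cuts, its fluctuations, the infection probabilities and the reporting rate are all unknown. We prove that the limiting epidemic curve determines $p$ if and only if the local network contains a loop. On a ring with $k$ nearest neighbors this holds for every $k\ge4$ and fails for $k=2$. We also construct an estimator that uses only the beginning of the epidemic. On a ring of $n$ sites with $k\ge4$ its error is $O(n^{-1/2}\ln^3n)$. Up to the logarithm, this is the accuracy of a serological test of the whole population.

**Keywords:** Small world, percolation, epidemics, identifiability.

**PACS Number(s):** 87.23.Ge, 64.60.ah, 02.50.Tt

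## 1 Introduction

A contact network combines local bonds, which form many short loops, with a sparse set of distant contacts. The small world networks of Watts and Strogatz [1] and Newman and Watts [2] have both features. An epidemic on such a network is a percolation problem in which the occupied sites are the susceptibles. For a ring with two Nearest Neighbors (NN) and on average $\phi$ Short Cuts (SC) per site, Moore and Newman [3] obtained the threshold

$$\phi\,p_c\,\frac{1+p_c}{1-p_c}=1 .\tag{1}$$

This direct problem is now well understood. Thresholds are known for general local structures and heterogeneous contacts [4, 5, 6], with rigorous bounds on cluster sizes and spreading times for the ring [7]. The growth per generation solves a renewal equation [8]. In related models the number of cases follows a deterministic curve up to a random delay [9, 10].

The inverse problem is the one that matters for serology. Zekri and Clerc [11] observed in simulations that the growth rate is linear in $\ln p$, and proposed to infer $p$ from it. This requires the contact numbers and infection probabilities to be known. Later work indicates that this requirement is hard to remove. Kiss and Simon [12] showed that growth rate and final size barely separate transmissibility from mean degree in mean-field network models. The closest result to ours is that of Bergström, Favero and Britton [13]. They proved that, under homogeneous mixing, even the complete deterministic curve of reported cases cannot separate prior immunity, transmission rate and reporting rate. They restore identifiability with survey data.

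We show here that local loops remove this obstruction, with no data other than the aggregated counts. We find exactly what the epidemic curve determines (Theorem 1), prove that it determines $p$ precisely when there are loops (Theorem 2), and estimate $p$ at a nearly optimal rate (Theorem 3). To our knowledge these three results are new. Section 2 defines the model. Section 3 solves the direct problem by known methods, with the error bound that we need. Sections 4 and 5 treat the inverse problem.

## 2 Model description

The NN bonds form a simple graph $G_n$ on $n$ sites. Each site is susceptible with probability $p>0$, and each NN bond is open with probability $p_n>0$, all independently. We put $q=pp_n$. A *local cluster* is a connected set of susceptibles, maximal for the open NN bonds. Writing $C,c$ for positive constants, we assume:

- **(a)** Every ball of radius $j$ in $G_n$ has at most $C(1+j)^D$ sites.
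- **(b)** For each $j$, the ball of radius $j$ around a uniform site converges in law to that around the root $o$ of a connected, possibly random, graph $G$.
- **(c)** The local cluster of any site has more than $m$ sites with probability at most $Ce^{-cm}$.

These conditions hold for rings with any even $k$ and $q<1$ (with $D=1$). They also hold for households of bounded size with a limiting size distribution, and for lattices of any dimension at small $q$.

Let $\mathcal C$ be the local cluster of $o$ in $G$, given that $o$ is susceptible. Let $d(v)$ be the distance from $o$ to $v$ along open bonds of $\mathcal C$, and $N_j$ the number of sites with $d(v)=j$. We call $N=(N_1,N_2,\dots)$ the *profile*, and set $N_0=1$. Let $\eta_n$ be the total variation distance between its laws in $G$ and in $G_n$ with a uniform root. By (b) and (c), $\eta_n\to0$. For rings, $\eta_n=O(1/n)$. We put

$$\varepsilon_n=n^{-1/2}(\ln n)^{D+2}+\eta_n .$$

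The SC fluctuate as in [14]. The sites have independent activities $\phi(v)$, drawn from a law with finitely many positive values, mean $\phi$ and standard deviation $\delta\phi$. Two sites are joined by a Poisson number of SC with mean $\phi(v)\phi(v')/(n\phi)$, each open with probability $p_{sc}$. Constant activities give the Newman–Watts network. We use the weights

$$w(v)=\phi(v)\sqrt{pp_{sc}/\phi},$$

so that the mean number of open SC between two sites is $w(v)w(v')/(np)$. The weights take values $w_1<\dots<w_L$ with probabilities $\pi_i>0$, and we write $g(z)=\sum_i\pi_ie^{-w_iz}$.

At time $0$ a uniformly chosen susceptible is infected. A site infected at time $t$ infects, at time $t+1$, all remaining susceptibles joined to it by an open bond. Each case is reported independently with probability $\rho>0$. The only data are the numbers $r_t$ of cases reported up to time $t$, divided by $n$. We put $A=\rho p$.

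## 3 Percolation threshold and epidemic curve

This section reduces the epidemic to a deterministic recursion and solves it. For a nonnegative sequence $y=(y_t)$ define

$$S=\sum_{v\in\mathcal C}w(v)\,y_{t-1-d(v)},\qquad \Phi_t(y)=E[1-e^{-S}],\qquad \Psi_t(y)=E[w(o)(1-e^{-S})].\tag{2}$$

Let $Y_t$ be the total weight infected up to time $t$, divided by $np$. Set $Y_t=r_t=0$ for $t<0$.

**Lemma 1.** *With probability tending to one, for all $t$,*

$$|Y_t-\Psi_t(Y)|+|r_t-A\Phi_t(Y)|\le C\varepsilon_n.\tag{3}$$

*Proof.* We use Sellke's construction [15]. Give each site an independent unit exponential variable $\xi(v)$. Call a susceptible $v$ *hit* at the first $t$ with $\xi(v)\le w(v)Y_{t-1}$, and count the initial site as hit at time $0$. The epidemic examines each pair for SC at most once. By lack of memory, it therefore has the following description: $v$ is infected by time $t$ exactly when some site of its local cluster, at open distance $j$ from $v$, is hit by time $t-j$.

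By (c), with high probability all local clusters have at most $m=\lceil C\ln n\rceil$ sites. Fix $z\in[0,w_L/p]^{m+1}$. Let $X_v(z)$ indicate that $v$ is susceptible and that some $v'$ at open distance $j\le m$ from it has $\xi(v')\le w(v')z_j$. Outside the initial cluster, $v$ is infected by time $t$ exactly when $X_v(Y_{t-1},\dots,Y_{t-1-m})=1$.

The sums $\sum X_v$ and $\sum w(v)X_v$ depend on $O(n)$ independent variables. By (a), each variable changes them by $O(m^D)$. McDiarmid's inequality [16] then bounds the probability of a deviation $\sqrt n(\ln n)^{D+2}$ from the mean by $2e^{-c\ln^4n}$.

A grid of mesh $1/n$ contains $e^{O(\ln^2n)}$ points $z$, so the bound holds on the whole grid simultaneously. It extends to all $z$ because the sums are monotone and their means, divided by $n$, are Lipschitz. These means are $np\Phi$ and $np\Psi$, up to $O(1+n\eta_n)$. Finally, Hoeffding's inequality along the order of infection shows that reporting adds an error of at most $\sqrt n\ln n$ at all times. ∎

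The linear part of $\Psi_t$ is $\sum_{j\ge1}a_jy_{t-j}$, where

$$a_1=Ew^2,\qquad a_{j+1}=(Ew)^2\,EN_j\quad(j\ge1).$$

From (2), for nonnegative sequences, with $y$ nondecreasing in the second bound,

$$|\Psi_t(y)-\Psi_t(y')|\le\sum_ja_j|y_{t-j}-y'_{t-j}|,\qquad 0\le\sum_ja_jy_{t-j}-\Psi_t(y)\le Cy_{t-1}^2.\tag{4}$$

Contract each local cluster to a point carrying its total weight $W$. Two points are then joined independently with probability $1-e^{-WW'/np}$. This rank-one random graph has a component of size proportional to $n$ exactly when $\lim(np)^{-1}\sum W^2>1$ [17]. The limit equals $\sum a_j$.

From now on we assume this *epidemic phase*, and define $\lambda=e^\gamma>1$ by

$$\sum_ja_j\lambda^{-j}=1.\tag{5}$$

For the ring with $k=2$ we have $EN_j=2q^j$. With $B=p_{sc}(\phi+\delta\phi^2/\phi)$, Eq. (5) gives

$$\gamma=\ln(p\Lambda),\qquad p_c=1/\Lambda,\qquad \Lambda=\frac{B+p_n}2+\sqrt{\frac{(B-p_n)^2}4+2\phi p_np_{sc}} .\tag{6}$$

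This contains (1), and shows that the logarithmic law of [11] is exact in this model. It yields $p$ only if $\Lambda$ is known, so we need the whole curve. The uniqueness statement below is an analogue of Diekmann's theorem for the Kermack–McKendrick equation [18].

**Lemma 2.** *There is an entire function $F$, with $F(0)=0$ and $F'(0)=1$, such that*

$$F(s)=E[w(o)(1-e^{-S(s)})],\qquad S(s)=\sum_{v\in\mathcal C}w(v)F(s/\lambda^{1+d(v)}).\tag{7}$$

*The function $V(r)=-F(-r)$ has nonnegative Taylor coefficients and is not a polynomial. Every nonzero nondecreasing solution of $y_t=\Psi_t(y)$, $t\le0$, with $y_{-\infty}=0$ has the form $y_t=F(x\lambda^t)$ with $x>0$.*

*Proof.* Iterate the right side of (7), starting from $F(s)=s$, and measure differences in the norm $\sup_{|s|\le\epsilon}|f(s)|/|s|^2$. By (5), the first step has a norm that stays bounded as $\epsilon\to0$. By (a), the Lipschitz constant on the functions with $|F(s)|\le2|s|$ is at most $e^{C\epsilon}\sum a_j\lambda^{-2j}\le e^{C\epsilon}/\lambda$. The iteration therefore converges for small $\epsilon$. It preserves the signs of the coefficients of $V$, and the sign of $F$ for $s>0$.

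By (a), Eq. (7) continues $F$ from any disc to one $\lambda$ times larger, so $F$ is entire. The inequality $V(r)\ge w_1(e^{w_1V(r/\lambda)}-1)$ excludes a polynomial.

Now let $y$ be a solution as stated. It is strictly positive, since a zero would propagate forward. Choose $m$ with $a_1+\dots+a_m>1$. Monotonicity and (4) give $y_t\ge\kappa y_{t-m}$, with $\kappa>1$, for all sufficiently negative $t$. Hence $\sum y_t<\infty$. Put

$$z_t=\lambda^{-t}y_t,\qquad b_j=\sum_{i>j}a_i\lambda^{-i},\qquad M_t=\sum_{j\ge0}b_jz_{t-j}.$$

Here $b_0=1$, and $M_t$ is finite because $\sum b_j\lambda^j<\infty$. By (4),

$$0\le M_{t-1}-M_t=\lambda^{-t}\Big(\sum_ja_jy_{t-j}-y_t\Big)\le Cy_{t-1}M_{t-1}.$$

So $M_t$ increases to a finite limit $M>0$ as $t\to-\infty$, and $z$ is bounded.

Any limit of translates of $z$ toward $-\infty$ is a bounded solution of $z_t=\sum a_j\lambda^{-j}z_{t-j}$ on $\mathbb Z$. Bounded harmonic functions of an aperiodic random walk on $\mathbb Z$ are constant [19], and $a_1>0$. Therefore $z_t\to x=M/\sum b_j$.

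Thus $e_t=\lambda^{-t}|y_t-F(x\lambda^t)|$ tends to $0$ at $-\infty$. By (4), $e_t\le\sum a_j\lambda^{-j}e_{t-j}$. If $e$ were nonzero, this inequality would fail at the earliest time where $e$ is maximal. ∎

Put $U(s)=E[1-e^{-S(s)}]$. We call the sequence $AU(x\lambda^t)$, $t\le0$, a *limit curve*, for the following reason.

On constant sequences $\Psi$ is bounded and strictly concave, so it has one positive fixed point $y_\infty$. Let $u_\infty$ be the value of $\Phi$ there. Fix any $\alpha\in(0,Au_\infty)$, however small, and let $\tau$ be the first time with $r_t\ge\alpha$. If the initial site lies in the giant component, (3) forces the final value of $r_t$ to be near $Au_\infty$. So $P(\tau<\infty)$ stays bounded away from zero.

Consider realizations with $n\to\infty$ that satisfy (3) and $\tau<\infty$. Every limit point of $(Y_{\tau+t})_{t\le0}$ is a nonzero solution of $y_t=\Psi_t(y)$. Its limit at $-\infty$ is a fixed point, which cannot be $y_\infty$ because $r_{\tau-1}<\alpha$. By Lemma 2, along subsequences,

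$$Y_{\tau+t}\to F(x\lambda^t),\qquad r_{\tau+t}\to AU(x\lambda^t).\tag{8}$$

By monotonicity, the convergence is uniform in $t\le0$.

## 4 Dynamical determination of the density of susceptibles

We now recover the model from one limit curve. Write $F_j(s)=F(s/\lambda^j)$ and $\Pi_\ell=\prod_{j\ge\ell}g(F_{j+1})^{N_j}$. Averaging over the weights gives

$$H=E\,\Pi_1,\qquad U=1-\sum_i\pi_ie^{-w_iF_1}H,\qquad F=\sum_i\pi_iw_i\big(1-e^{-w_iF_1}H\big).\tag{9}$$

In the complex plane each $F_j$ grows much faster than the next. This lets us separate the generations of the local cluster one at a time.

Let $M(r,f)=\max_{|s|=r}|f(s)|$. Let $\mathcal R_\ell$ be the ring of entire functions $f$ such that

$$\ln^+M(r,f)=O\big(V(r/\lambda^{\ell+\beta})\big)\quad\text{as }r\to\infty,\text{ for some }\beta>0,$$

and let $K_\ell$ be its field of quotients. Both are closed under differentiation, by Cauchy's estimate.

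We have $M(r,F)\le V(r)$, and $V(r/\lambda)\le V(r)/\lambda$ by convexity. With (a), this gives

$$|S(s)|\le CV(|s|/\lambda),\qquad |\Pi_\ell(s)|\le \exp\big(C_\ell V(|s|/\lambda^{\ell+1})\big).$$

Hence $F_\ell\in\mathcal R_\ell$. Likewise $\int\Pi_\ell\,d\nu\in\mathcal R_\ell$ for every finite signed measure $\nu$ on profiles with $N_j\le C(1+j)^D$. In particular $H\in\mathcal R_1$. The next lemma is a form of Borel's theorem on sums of exponentials [20].

**Lemma 3.** *(i) For real $a\ne0$, $e^{aF_\ell}\notin K_\ell$.*

*(ii) Let $h_1,\dots,h_m\in\mathcal R_\ell$. If $e^{h_i-h_j}\notin K_\ell$ for all $i\ne j$, then the $e^{h_i}$ are linearly independent over $K_\ell$.*

*Proof.* (i) Suppose $e^{aF_\ell}=h/f$ with $f,h\in\mathcal R_\ell$, and choose a common $\beta$. By Jensen's formula, the means of $|\ln|f||$ and $|\ln|h||$ on the circle $|s|=r$ are $O(V(r/\lambda^{\ell+\beta}))$. So is the mean of $|\mathrm{Re}\,F_\ell|$.

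If $c_m$ is the $m$th Taylor coefficient of $F_\ell$, then $|c_m|r^m$ is at most twice this mean. Multiplying by $\lambda^{-m\beta/2}$ and summing over $m\ge1$ gives

$$V(r/\lambda^{\ell+\beta/2})=O\big(V(r/\lambda^{\ell+\beta})\big).$$

Then $V$ has polynomial growth, contrary to Lemma 2.

(ii) Take a nontrivial relation with the fewest terms. Divide by its last term and differentiate. The result is a shorter relation over $K_\ell$, so all its coefficients vanish. The quotient of two terms of the original relation is then constant, which puts some $e^{h_i-h_j}$ in $K_\ell$. ∎

**Lemma 4.** *If $\nu$ is a signed measure as above and $\int\Pi_1\,d\nu\equiv0$, then $\nu=0$.*

*Proof.* Suppose the integral of $\Pi_\ell$ vanishes identically over a set on which $N_1,\dots,N_{\ell-1}$ are fixed. Splitting according to $N_\ell$ gives a polynomial identity in $g(F_{\ell+1})$. Its coefficients are integrals of $\Pi_{\ell+1}$, so they lie in $\mathcal R_{\ell+1}$.

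The highest power, say the $m$th, is the only one that contains $e^{-mw_LF_{\ell+1}}$. Its coefficient vanishes by Lemma 3, and then so do the others in turn. By induction on $\ell$, all these integrals vanish. At $s=0$ they are the measures of the cylinder sets. ∎

**Theorem 1.** *Two models in the epidemic phase, possibly on different local graphs, share a limit curve if and only if they have the same $A$, the same law of $w$ and the same law of the profile $N$.*

*Proof.* These three objects determine (5) and (9), so the condition is sufficient.

Conversely, suppose $AU(x\lambda^t)=\tilde A\tilde U(\tilde x\tilde\lambda^t)$ for all $t\le0$. Since $U'(0)>0$, the ratio of consecutive terms as $t\to-\infty$ gives $\lambda=\tilde\lambda$. Absorb $x$ and $\tilde x$ into the arguments of the functions. The identity theorem then gives $AU\equiv\tilde A\tilde U$.

By (7), $w_1|U(-r)|\le V(r)\le w_L|U(-r)|$. So $V$ and $\tilde V$ have a bounded ratio in both directions, and they define the same fields $K_\ell$. By (9),

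$$A-A\sum_i\pi_iHe^{-w_iF_1}=\tilde A-\tilde A\sum_i\tilde\pi_i\tilde He^{-\tilde w_i\tilde F_1}.$$

Group the exponentials, including the constant $1$, into classes whose quotients lie in $K_1$. By Lemma 3(i), a class contains at most one term from each side. By Lemma 3(ii), the identity holds class by class. Hence $A=\tilde A$, $L=\tilde L$ and, after relabeling,

$$\pi_iHe^{-w_iF_1}=\tilde\pi_i\tilde He^{-\tilde w_i\tilde F_1}.\tag{10}$$

At $s=0$ this gives $\pi_i=\tilde\pi_i$.

Next, $\tilde F=cF$ for a constant $c>0$. If $L\ge2$, this follows by dividing two of the equations (10). If $L=1$, it follows from $F=w_1U$ and $\tilde F=\tilde w_1U$.

Now $H/\tilde H=e^{(w_i-c\tilde w_i)F_1}$ lies in $K_1$, so $w_i=c\tilde w_i$ and $H=\tilde H$. The last equation of (9) then gives $F=c\tilde F=c^2F$, so $c=1$. Thus $F$, $g$ and $H$ agree in the two models. Lemma 4, applied to the difference of the two profile laws, completes the proof. ∎

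It remains to read $p$ from the profile. Removing a site blocks several paths at once, whereas removing bonds blocks them independently. This is the idea behind Hammersley's comparison of site and bond percolation [21]. We need a strict form of it.

**Theorem 2.** *Let the law of $G$ be known.*

*(i) If $G$ contains a loop with positive probability, one limit curve determines $p$, $p_n$, $\rho$, $\phi p_{sc}$ and the law of $\phi(v)/\phi$.*

*(ii) If $G$ is almost surely a tree, the limit curves are invariant under*

$$(p,p_n,p_{sc},\rho)\mapsto(p/\kappa,\ \kappa p_n,\ \kappa p_{sc},\ \kappa\rho).$$

*In particular, each of them is also produced by a population with $p=1$.*

*Proof.* On a tree the law of the profile depends only on $q$. The scaling preserves $q$, $w$ and $A$, which proves (ii).

For (i), Theorem 1 gives the law of $N$, and $EN_1=q\,E\deg(o)$ gives $q$. Let $b$ be the shortest loop length that occurs in $G$ with positive probability, and let $m=\lceil b/2\rceil$. By (a) and (b), a positive fraction of the sites of $G_n$ lie on such a loop. So $o$ does with positive probability.

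Two distinct self-avoiding paths of length at most $m$ from $o$ to $v$ share no interior site. Otherwise they would contain a loop of length at most $2m-2<b$. Given that $o$ and $v$ are susceptible, these paths $\Gamma$ are therefore open independently, with probabilities $z_\Gamma=q^{|\Gamma|}/p$. Hence

$$E(N_1+\dots+N_m)=E\sum_{v\ne o}p\Big[1-\prod_{\Gamma:\,o\to v}\big(1-q^{|\Gamma|}/p\big)\Big].\tag{11}$$

At fixed $q$, the derivative of the term $v$ with respect to $p$ is

$$1-\prod_\Gamma(1-z_\Gamma)-\sum_\Gamma z_\Gamma\prod_{\Gamma'\ne\Gamma}(1-z_{\Gamma'}).$$

This is the probability that at least two of the paths are open. It is positive when $v$ is opposite to $o$ on a shortest loop. So (11) has a strictly positive derivative in $p$, and it determines $p$. Finally,

$$p_n=q/p,\qquad \rho=A/p,\qquad \phi p_{sc}=(Ew)^2/p,\qquad \phi(v)/\phi=w(v)/Ew.\qquad∎$$

On a ring, $k$ need not be known, because it is the largest value of $N_1$. For $k=4$, Eq. (11) gives

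$$EN_1=4q,\qquad EN_2=2q^2(2-p_n)(3-qp_n),$$

which determines $q$, $p_n$ and hence $p$. For $k=2$, the case simulated in [11], $G$ is a line. The curve then gives $p$ only when an additional quantity such as $p_n$ or $\rho$ is known.

Some knowledge of $G$ is always necessary, since the susceptible part of $G$ could itself serve as the local graph, with $p=1$.

## 5 Statistical accuracy of the estimate

Theorem 1 rests on analytic continuation, so it does not by itself say what happens for noisy data. In this section we prove that the inversion is stable.

Assume that $G$ has loops and that $L$ is known. Let $\theta=(A,p,p_n,(w_i),(\pi_i))$ range over a compact set $\Theta$ of models in the epidemic phase, with $0<p,p_n\le1$. Assume that (c) holds uniformly on $\Theta$ and that $\alpha<Au_\infty$ throughout $\Theta$. We take for $\eta_n$ its supremum over $\Theta$. Lemma 1 then holds uniformly.

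Define $(\hat\theta,\hat y)$ as a minimizer of

$$\max_{0\le t\le\tau}\Big(|y_t-\Psi_t^\theta(y)|+|r_t-A\Phi_t^\theta(y)|\Big)\tag{12}$$

over $\theta\in\Theta$ and $0\le y_0\le\dots\le y_\tau\le\max_\Theta(w_L/p)$, with $y_t=0$ for $t<0$. This uses the reports only until they reach the fraction $\alpha$ of the population.

**Theorem 3.** *There is a constant $C$ such that*

$$\sup_{\theta\in\Theta}P_\theta\big(\tau<\infty,\ |\hat\theta-\theta|>C\varepsilon_n\big)\to0 .$$

*On a ring with $k\ge4$, the error in $p$ is therefore $O(n^{-1/2}\ln^3n)$.*

*Proof.* We first check smoothness, by Kesten's argument [22]. Each history of the exploration of $\mathcal C$ has a probability that is a monomial of degree $O(|\mathcal C|)$ in $p$, $1-p$, $p_n$ and $1-p_n$. After complex changes of $p$ and $p_n$ of size at most $\kappa$, its modulus is at most $e^{C\kappa|\mathcal C|}$ times its value at $(p-\kappa,p_n-\kappa)$. By (c), the law of $N$ is therefore analytic in $(p,p_n)$, and its derivatives are signed measures with all moments of $|\mathcal C|$ finite.

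It follows that $\Phi_t$ and $\Psi_t$ have bounded first and second derivatives in $(\theta,y)$, with the supremum norm on $y$. Their derivatives in $y_{t-j}$ are exponentially small in $j$.

Suppose the theorem is false. Then there are parameters $\theta_n$, and realizations satisfying (3) and $\tau<\infty$, with $|\hat\theta-\theta_n|/\varepsilon_n\to\infty$. The true pair $(\theta_n,Y)$ is admissible in (12), so the fitted pair also has residuals $O(\varepsilon_n)$. We shift $\tau$ to $0$ and pass to subsequences freely.

*Step 1: consistency.* Let $\theta_n\to\theta$, $\hat\theta\to\tilde\theta$ and $\hat y\to\tilde y$. As in (8), $Y_t\to y_t=F(x\lambda^t)$. The sequence $\tilde y$ solves the recursion for $\tilde\theta$, and $\tilde A\tilde\Phi_t(\tilde y)=AU(x\lambda^t)$. So $\tilde y$ is nonzero and vanishes at $-\infty$. Lemma 2 and Theorems 1 and 2 give $\tilde\theta=\theta$ and $\tilde y=y$.

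By monotonicity the convergence is uniform. Thus

$$\Delta_n=|\hat\theta-\theta_n|+\sup_{t\le0}|\hat y_t-Y_t|\to0,\qquad\text{while}\qquad \varepsilon_n/\Delta_n\to0 .$$

Let $\dot\theta$ and $\dot y_t$ be limits of $(\hat\theta-\theta_n)/\Delta_n$ and $(\hat y_t-Y_t)/\Delta_n$. A dot will denote the total first-order variation under $(\dot\theta,\dot y)$. Taylor's formula gives

$$\dot y_t=\dot\Psi_t,\qquad \dot A\Phi_t+A\dot\Phi_t=0\qquad(t\le0).\tag{13}$$

*Step 2: the variation is analytic.* Put $\mu=-g'/g$ and $s_t=x\lambda^t$. Since $w(o)$ is independent of the rest of the cluster,

$$\Psi_t=Ew-(1-\Phi_t)\,\mu(y_{t-1}).$$

Vary this identity and eliminate $\dot\Phi_t$ by (13). The result is

$$\dot y_t=\chi(s_t)\,\dot y_{t-1}+f(s_t),\qquad \chi=-(1-U)\mu'(F_1).$$

Here $\chi$ and $f$ are analytic near $0$, and $f(0)=0$ because $\mu(0)=Ew$ for every $\theta$. Also $\chi\ge0$ for $s>0$, since $-\mu'$ is a variance, and $\chi(0)=\mathrm{Var}\,w<a_1\le\lambda$. Hence

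$$Z(s)=\sum_{m\ge0}f(s/\lambda^m)\prod_{i<m}\chi(s/\lambda^i)$$

is analytic near $0$, with $Z(0)=0$. For sufficiently negative $t$, the difference $h_t=\dot y_t-Z(s_t)$ satisfies $h_t=\chi(s_t)h_{t-1}$.

If $h$ is nonzero at such a time, it has a constant sign before that time, and $|h_t|/\lambda^t\to\infty$ as $t\to-\infty$. But $\Phi_t$ and $\partial_\theta\Phi_t$ are $O(\lambda^t)$, so the second equation of (13) gives

$$\sum_j\frac{\partial\Phi_t}{\partial y_{t-j}}\,h_{t-j}=O(\lambda^t).$$

The coefficients are nonnegative, and the first tends to $Ew>0$. This is a contradiction, so $h=0$.

By the identity theorem, (13) holds near $s=0$ as a pair of identities for $Z=\dot F$. The first expresses $Z(s)$ through the values $Z(s/\lambda^j)$, $j\ge1$. It continues $Z$ to an entire function with

$$M(r,Z)\le e^{C+CV(r/\lambda)}\big(1+M(r/\lambda,Z)\big).$$

Iterating gives $\ln^+M(r,Z)=O(V(r/\lambda))$. Thus $Z_\ell(s)=Z(s/\lambda^\ell)$ lies in $\mathcal R_\ell$, and the variation of $E\,\Pi_\ell$ lies in $\mathcal R_\ell$, also when $N_1$ is fixed. Forward recursion gives $\dot y_t=Z(s_t)$ for all $t\le0$.

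*Step 3: the variation vanishes.* Insert (9) into the second equation of (13). By Lemma 3, the coefficients of $1$ and of each $e^{-w_iF_1}$ vanish separately:

$$\dot A=0,\qquad \dot\pi_i/\pi_i+\dot H/H=\dot w_iF_1+w_iZ_1 .$$

At $s=0$ this gives $\dot\pi_i=0$. Next, $Z=cF$ for a constant $c$. If $L\ge2$, this follows by subtracting two of the equations. If $L=1$, it follows from $F=w_1U$ and $\dot U=0$. Therefore

$$\dot H=(\dot w_i+cw_i)\,F_1H .\tag{14}$$

Let $k$ be the largest value of $N_1$. Splitting according to $N_1$ writes $H$ and $\dot H$ as combinations of the functions $e^{-aF_2}$, $0\le a\le kw_L$, with coefficients in $\mathcal R_2$. In $H$, the coefficient for $a=kw_L$ is nonzero at $s=0$. On the other hand, by (9),

$$F_1(s)=Ew-\sum_i\pi_iw_ie^{-w_iF_2(s)}H(s/\lambda).$$

So $F_1H$ contains $e^{-(k+1)w_LF_2}$ with a nonzero coefficient. Lemma 3 and (14) force $\dot w_i=-cw_i$ and $\dot H=0$. The variation of the last equation of (9) now reads $cF=-cF$. Hence $c=0$, $Z=0$ and $\dot w_i=0$.

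What remains of $\dot H=0$ is $\int\Pi_1\,d\nu=0$, where $\nu$ is the variation of the law of $N$. By Lemma 4, $\nu=0$. Then $EN_1$ gives $\dot q=0$, and the positive derivative of (11) gives $\dot p=0$. Thus $\dot\theta=0$ and $\dot y=0$.

*Step 4: the error cannot escape to early times.* By Step 3 and the definition of $\Delta_n$, there are times $t_n\to-\infty$ with $|\hat y_{t_n}-Y_{t_n}|\ge\Delta_n/2$. Recenter at $t_n$, divide by $\Delta_n$ and pass to a limit. We obtain a bounded nonzero sequence $(\delta_t)_{t\in\mathbb Z}$ that solves the equations linearized at $y=0$:

$$\delta_t=\sum_{j\ge1}a_j\delta_{t-j},\qquad\sum_{j\ge0}EN_j\,\delta_{t-1-j}=0 .$$

Together these give $\delta_t=(\mathrm{Var}\,w)\,\delta_{t-1}$, so $\delta$ does not change sign. The second equation then forces $\delta=0$, a contradiction. ∎

The exponent $1/2$ cannot be improved. For $0<p<1$, the laws of the $n$ site states at densities $p$ and $p+c/\sqrt n$ are at total variation distance $O(c)$. All other data are generated from these states in the same way. So no estimator has uniform error $o(n^{-1/2})$ on an interval of densities, even if every site is tested.

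## 6 Conclusion

The logarithmic growth law gives the density of susceptibles only when transmission has been calibrated independently. We have shown that the shape of the epidemic curve supplies this calibration exactly when the local network has loops. Without loops, immunity, weak transmission and under-reporting compensate one another in the limit curve, as they do under homogeneous mixing. With loops they can be separated from the beginning of a single epidemic, at nearly the best possible rate in the population size.

The results assume a fixed generation time and a constant reporting rate. The negative statement concerns the limit curve, and not the fluctuations around it. The constant in Theorem 3 comes from a compactness argument and may be large when local transmission is rare, so we make no claim about a population of a given size. An explicit bound on this constant would be the next step toward a comparison with serological data.
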